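\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the Ilinca--Kahn matching bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ilinca and Kahn used entropy to bound the number of matchings of size
$\ell$ in (i) a bipartite graph, in terms of the degrees on one side, and
(ii) an arbitrary graph, in terms of all its degrees. We prove both
bounds, with a slightly better error term, by induction on the number of
vertices. The inductive step is an application of $u\le e^{u-1}$. The only
other ingredients are an inequality in one variable and, for (ii), a
standard injection. Entropy, probability and Br\'egman's theorem are not
used.
\end{abstract}

\section{Introduction}

Let $G$ be a graph with vertex set $V$, where $|V|=N$ and every degree
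$d_v$ is positive. If $G$ is bipartite we call its parts $X$ and $Y$. For
an integer $\ell\in[0,N/2]$, let $\Phi_\ell(G)$ count the
\emph{$\ell$-matchings} of $G$, that is, the matchings with $\ell$ edges,
and put $\alpha=2\ell/N$. The bounds considered here were motivated by the
Upper Matching Conjecture of Friedland, Krop, Lundow and Markstr\"om
\cite{FKLM,FKM}.

\begin{conj}\label{UMC}
Suppose $2d$ divides $N$. Among $d$-regular graphs on $N$ vertices, a
disjoint union of copies of $K_{d,d}$ has the most $\ell$-matchings.
\end{conj}

For perfect matchings of bipartite graphs this follows from Br\'egman's
theorem \cite{Bre}: if $|X|=|Y|=\ell$, then
\begin{equation}\label{Bregman}
\Phi_\ell(G)\le\prod_{x\in X}(d_x!)^{1/d_x}.
\end{equation}
For general $\ell$, Ilinca and Kahn \cite{IK}, improving on Carroll,
Galvin and Tetali \cite{CGT}, came within a factor $\exp[o_d(1)N]$ of the
conjectured maximum, where $o_d(1)\to0$ as $d\to\infty$.

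\begin{thm}[\cite{IK}]\label{regular}
Every $d$-regular $G$ satisfies
\[
\log\Phi_\ell(G)\le\frac N2\left[\alpha\log d+2H(\alpha)
+\alpha\log\frac\alpha e+\frac{\log d}{d-1}\right].
\]
\end{thm}

\noindent
(Here $H(p)=-p\log p-(1-p)\log(1-p)$, with $0\log0=0$, and $\log d/(d-1)$
is defined at $d=1$ by continuity. The statements do not depend on the base
of the logarithm, and we use base $e$.)

This is a consequence of their main theorem, which allows arbitrary
degrees. For $W\subseteq V$ write
$d_\ell(W)=\sum_{S\in\binom W\ell}\prod_{v\in S}d_v$.

\begin{thm}[\cite{IK}]\label{main}
{\rm (i)} Let $G$ be bipartite and $0\le\ell\le\min\{|X|,|Y|\}$. With
$\delta_X=\min_{x\in X}d_x$ and $\alpha_Y=\ell/|Y|$,
\[
\log\Phi_\ell(G)\le\log d_\ell(X)+|Y|\left[H(\alpha_Y)
+\alpha_Y\log\frac{\alpha_Y}e+\frac{\log\delta_X}{\delta_X-1}\right].
\]
{\rm (ii)} Let $G$ be arbitrary. With $\delta=\min_{v\in V}d_v$,
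\[
\log\Phi_\ell(G)\le\frac12\log d_{2\ell}(V)+\frac N2\left[H(\alpha)
+\alpha\log\frac\alpha e+\frac{\log\delta}{\delta-1}\right].
\]
\end{thm}

\noindent
To get Theorem \ref{regular} from (ii), observe that in the regular case
$d_{2\ell}(V)=\binom N{2\ell}d^{2\ell}\le e^{NH(\alpha)}d^{\alpha N}$.

More is now known about regular graphs. Davies, Jenssen, Perkins and
Roberts \cite{DJPR} proved Conjecture \ref{UMC} up to a factor
$O(\sqrt N)$, and Davies, Jenssen and Perkins \cite{DJP} proved it for $N$
large in terms of $d$. These results do not cover the irregular graphs of
Theorem \ref{main}, for which the only published proof we know is the
original one. That proof, building on \cite{Rad,CK}, exposes a random
matching in random order and bounds the resulting conditional entropies
through a series of estimates involving the edge probabilities.

\medskip
We prove Theorem \ref{main} by a short induction. The closest earlier work
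is that of Huber \cite{Hub} and Huber and Law \cite{HL} on sampling perfect
matchings. They obtain slightly weakened forms of \eqref{Bregman} by
expanding a permanent along a column, with $(d!)^{1/d}$ replaced by a
function of $d$ that grows fast enough for an induction to close. This
scheme is theirs, and we add two observations. First, the induction still
closes when vertices of $Y$ may be left uncovered, each with a weight
$\lambda$ (the usual monomer weight, as in \cite{HeL}), and the best
$\lambda$ produces exactly the main terms of Theorem \ref{main}. Second,
the function $d^{d/(d-1)}$ grows fast enough, and this gives the stated
error term. As in \cite{IK}, part (ii) is reduced to part (i) by the double
cover argument of Gibson \cite{Gib} and of Alon and Friedland \cite{AF}.

Section \ref{Proof} contains the whole proof and relies on none of the
results just mentioned. Section \ref{Comparison} compares it with
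Br\'egman's theorem.

\section{Proof of Theorem \ref{main}}\label{Proof}

For integers $d\ge1$ let
\begin{equation}\label{eps}
\eps_d=\frac{\log d}{d-1}=\int_0^1\frac{dt}{1+(d-1)t}
\qquad\text{and}\qquad g(d)=d\,e^{\eps_d},
\end{equation}
and let $g(0)=1$. The integral shows that $\eps_d$ decreases from
$\eps_1=1$.

Let $F$ be any bipartite graph with parts $S$ and $Y$; isolated vertices
and empty parts are allowed. Write $P(F)$ for the number of matchings of
$F$ that cover $S$. We will show that for every $\lambda>0$,
\begin{equation}\label{key}
\lambda^{|Y|-|S|}P(F)\le e^{(\lambda-1)|Y|}\prod_{x\in S}g(d_x),
\end{equation}
where degrees are taken in $F$.

To deduce (i), sum \eqref{key} over the graphs $F=G[S\cup Y]$ with
$S\in\binom X\ell$. The numbers $P(F)$ add up to $\Phi_\ell(G)$. Each
$x\in S$ has the same degree in $F$ as in $G$, and
$g(d_x)\le d_x\exp(\eps_{\delta_X})$. Hence
\begin{equation}\label{summed}
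\log\Phi_\ell(G)\le\log d_\ell(X)
+|Y|\big[\lambda-1-(1-\alpha_Y)\log\lambda\big]+\ell\,\eps_{\delta_X}.
\end{equation}
As $\lambda$ decreases to $1-\alpha_Y$, the expression in brackets tends to
\[
-\alpha_Y-(1-\alpha_Y)\log(1-\alpha_Y)
=H(\alpha_Y)+\alpha_Y\log\frac{\alpha_Y}e .
\]
Since $\ell\le|Y|$, this gives (i).\qed

\medskip\noindent
\emph{Remark.} By \eqref{summed}, the coefficient $|Y|$ of the error term
$\log\delta_X/(\delta_X-1)$ in (i) can be reduced to $\ell$. The reduction
below then does the same for the coefficient $N/2$ of
$\log\delta/(\delta-1)$ in (ii).

\bigskip
We prove \eqref{key} by induction on $|Y|$. Besides $g(0)=1$, the only
property of the positive function $g$ that we use is
\begin{equation}\label{growth}
g(d)\,e^{1/g(d)}\le g(d+1)\qquad(d=0,1,2,\dots),
\end{equation}
which is checked afterwards.

If $Y=\emptyset$, the right side of \eqref{key} is $1$, and the left side
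is $1$ or $0$ according as $S$ is empty or not. Otherwise fix any $y\in Y$.
A matching either misses $y$ or joins it to a neighbor $x$, so
\[
P(F)=P(F-y)+\sum_{x\sim y}P(F-x-y).
\]
For $x\in S$ let $d'_x$ be the degree of $x$ in $F-y$, and let
\[
R=e^{(\lambda-1)(|Y|-1)}\prod_{x\in S}g(d'_x)
\]
be the right side of \eqref{key} for $F-y$. Deleting a vertex of $S$ does
not change the other degrees in $S$, so the right side for $F-x-y$ is
$R/g(d'_x)$. Using in turn the induction hypothesis, the inequality
$u\le e^{u-1}$, and \eqref{growth}, we get
\begin{align*}
\lambda^{|Y|-|S|}P(F)
&\le R\Big(\lambda+\sum_{x\sim y}\frac1{g(d'_x)}\Big)\\
&\le R\,e^{\lambda-1}\prod_{x\sim y}e^{1/g(d'_x)}
\;\le\;e^{(\lambda-1)|Y|}\prod_{x\in S}g(d_x),
\end{align*}
since $d_x=d'_x+1$ when $x\sim y$ and $d_x=d'_x$ otherwise. This is
\eqref{key}.

\medskip
Now we check \eqref{growth}. For $d=0$ both sides equal $e$. Let $d\ge1$
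and write $\eps=\eps_d$. By \eqref{eps},
\begin{gather*}
d\log g(d)=(d+1)\log d+\eps,\qquad d/g(d)=e^{-\eps},\\
d\log g(d+1)=(d+1)\log(d+1),
\end{gather*}
so \eqref{growth} says that $\eps+e^{-\eps}\le(d+1)\log(1+1/d)$.
The Cauchy--Schwarz inequality gives
$\eps^2\le\int_0^1(1+(d-1)t)^{-2}\,dt=1/d$. As also $\eps\le1$, we have
$\eps^2(d+t)\le1+\eps t\le e^{\eps t}$ for $t\ge0$. Therefore
\[
\eps+e^{-\eps}-1=\int_0^1(1-t)\,\eps^2e^{-\eps t}\,dt
\le\int_0^1\frac{1-t}{d+t}\,dt=(d+1)\log\Big(1+\frac1d\Big)-1 .
\]
This proves \eqref{growth} and completes the proof of (i).\qed

\bigskip
It remains to prove (ii). Let $K$ be the bipartite graph with parts
$V\times\{0\}$ and $V\times\{1\}$ in which $(u,0)\sim(v,1)$ exactly when
$u\sim v$ in $G$. Each part has $N$ vertices, with the same degrees as in
$G$. So the bound that (i) gives for $\log\Phi_{2\ell}(K)$ is twice the
right side of (ii), and it is enough to show that
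\begin{equation}\label{cover}
\Phi_\ell(G)^2\le\Phi_{2\ell}(K).
\end{equation}

Regard the edge $(u,0)(v,1)$ of $K$ as an arc from $u$ to $v$. A matching
of $K$ is then a set of arcs along edges of $G$, with distinct tails and
distinct heads. For each cycle or nontrivial path $C$ in $G$, fix an edge
$e_C$ of $C$ and a direction in which to traverse $C$.

Let $A$ and $B$ be $\ell$-matchings of $G$. The edges of $A\triangle B$
form vertex-disjoint paths and cycles that alternate between $A$ and $B$
and meet no edge of $A\cap B$. Orient each such path or cycle $C$ in its
fixed direction if $e_C\in A$, and in the opposite direction if $e_C\in B$.
Replace each edge of $A\cap B$ by two opposite arcs. We obtain
$|A\triangle B|+2|A\cap B|=2\ell$ arcs, and they form a matching of $K$.

These arcs determine $(A,B)$. Indeed, the edges used twice form $A\cap B$
and those used once form $A\triangle B$. The orientation of each component
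$C$ of $A\triangle B$ shows which matching contains $e_C$, and alternation
then assigns the other edges of $C$. This proves \eqref{cover}, and hence
(ii).\qed

\section{A comparison}\label{Comparison}

When $|S|=|Y|$, letting $\lambda\to0$ in \eqref{key} gives \eqref{Bregman}
with $(d!)^{1/d}$ replaced by $g(d)/e$, and both quantities are asymptotic
to $d/e$. So the induction proves an approximate form of Br\'egman's
theorem along the way.

One can also go in the other direction. Suppose $|S|=\ell\le M=|Y|$ and no
vertex of $S$ is isolated, and add to $S$ another $M-\ell$ vertices, each
adjacent to all of $Y$ (a standard device; see e.g.\ \cite{FL}). Then
\eqref{Bregman} gives
\[
(M-\ell)!\,P(F)\le(M!)^{1-\ell/M}\prod_{x\in S}(d_x!)^{1/d_x}.
\]
A proof of Theorem \ref{main} starting from this inequality needs a proof
of Br\'egman's theorem, followed by estimates for the factorials. The
induction and \eqref{growth} replace both.

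The induction does not recover the exact constants in \eqref{Bregman}: any
positive $g$ satisfying \eqref{growth} has $g(1)\ge e$, and hence
$g(2)/e\ge e^{1/e}>\sqrt2$. In particular it does not give the sharp
extension of \eqref{Bregman} to unbalanced graphs proposed in
\cite[Conjecture 3.1]{IK}.

\end{document}
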